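\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Tridents]{A Short Construction of Nguyen's Tridents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoffman, Mart\'in and White on the existence, uniqueness and limiting behavior of tridents, a family of singly periodic translators for mean curvature flow. Existence comes from explicit barriers. One application of the divergence theorem gives uniqueness, and it also shows that the width of a trident is a continuous, strictly increasing function of its period.
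\end{abstract}

\maketitle

\section{Introduction}

By a {\bf translator} we mean a smooth connected surface in $\RR^3$ that mean curvature flow moves straight down at unit speed, so that $\vec H=-\ee_3^\perp$. Translators are the minimal surfaces of Ilmanen's metric $e^{-z}\delta_{ij}$ \cite{Ilm}; in particular, they are real analytic. Our purpose is to give a simpler proof of the following theorem, the main result of Hoffman, Mart\'in and White in \cite{HMWa}.

\begin{theorem}\label{main}
Let $a>0$. Exactly one translator $M_a$ satisfies the following conditions.
\begin{enumerate}[\upshape (1)]
\item It is smooth and properly embedded in $\RR^3$.
\item It contains the lines $\{(na,0)\}\times\RR$, $n\in\ZZ$.
\item It is invariant under translation by $(2a,0,0)$.
\item Its part in $\{y>0\}$ is a graph over a strip $\RR\times(0,b)$, with boundary values $-\infty$ on $(-a,0)\times\{0\}$, $+\infty$ on $(0,a)\times\{0\}$, and $-\infty$ on $\RR\times\{b\}$.
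\item Its tangent plane at the origin is $\{x=0\}$.
\end{enumerate}
The only translators satisfying {\upshape (1)--(4)} are the vertical translates of $M_a$. Moreover:
\begin{enumerate}[\upshape (i)]
\item The width $b=b(a)$ is continuous and strictly increasing, with values in $(\pi/2,\pi)$. Its limits as $a\to0$ and as $a\to\infty$ are $\pi/2$ and $\pi$.
\item $M_a$ depends smoothly on $a$: if $a_i\to a\in(0,\infty)$, then $M_{a_i}\to M_a$ smoothly.
\item As $a\to0$, the surfaces $M_a$ converge, smoothly off the $x$-axis, to the union of the plane $\{y=0\}$ and the grim reaper surface $\{z=\log\cos y,\ |y|<\pi/2\}$.
\end{enumerate}
\end{theorem}

Smooth dependence has the same meaning here as in \cite[\S5]{HMWa}, and smooth convergence always means on compact sets. In \cite{HMWa} the width is shown to be nondecreasing, and strict monotonicity is left open. As far as we know, it is new.

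The surfaces $M_a$ are called {\bf tridents}. Nguyen \cite{Ngu} discovered them, for small $a$, by gluing. The construction for all $a$ in \cite{HMWa} uses area-minimizing surfaces and curvature estimates up to the boundary from \cite{HMWb}. Separate arguments then treat uniqueness, the continuity of $b$, and each of the two bounds on $b$, and the limit of $b$ at infinity is deduced from the theory of pitchforks in \cite{HMWb}. The classification of semigraphical translators begun in \cite{HMWa}, which we do not consider, was completed by Mart\'in, S\'aez, Tsiamis and White \cite{MSTW}.

Our proof rests on two observations. First, explicit barriers of the form $f(x)+g(y)$ bound the approximating solutions on the whole strip. Hence the limit is a graph over the whole strip, and the same barriers give its boundary values and its regularity along the vertical lines. Second, the normal field of one solution can be stretched to the domain of another and compared with it by the divergence theorem. This gives uniqueness, monotonicity and continuity at once, and the strict bounds on $b$ then follow from its two limits. Apart from standard elliptic theory \cite{GT}, we quote only the interior gradient estimate for graphs and Allard's regularity theorem (Theorems~\ref{gradient} and~\ref{allard}).

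Several ingredients come from earlier work. Stretching is applied to surfaces in \cite[\S2]{HMWa}, whereas we apply it to vector fields. Monotonicity in $x$ is obtained as in \cite[\S4]{HMWa}, and the domain is chosen by an intermediate value argument as in \cite[\S3]{HMWb}. Scherk-type barriers, Lemma~\ref{flux}, and uniqueness proofs by a truncated test function go back, for minimal graphs, to Jenkins and Serrin \cite{JS}; see \cite{GHLM} for Jenkins--Serrin problems for translators. A different barrier with separated variables appears in \cite{BLT}.

In \S\ref{s:existence} we construct the graph in (4), and in \S\ref{s:uniqueness} we show that it is unique. In \S\ref{s:lines} we extend it across the vertical lines to obtain $M_a$. Assertion (ii) is proved in \S\ref{s:dependence}, the two limits are found in \S\ref{s:zero} and \S\ref{s:infinity}, and \S\ref{s:widths} completes the proof of (i).

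\section{Existence}\label{s:existence}

The graph of $u$ is a translator when
\[
Qu:=(1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}+1+|Du|^2=0 .
\]
Subsolutions ($Qu\ge0$) and supersolutions ($Qu\le0$) obey the comparison principle, and the first derivatives of a solution obey the strong maximum principle. Since $Qu+Q(-u)>0$, the negative of a supersolution is a subsolution. For separated variables,
\begin{equation}\label{sep}
Q\bigl(f(x)+g(y)\bigr)=(1+g'^2)(f''+1)+(1+f'^2)(g''+1)-1 .
\end{equation}

Given $a>0$, put $\alpha=\pi/a$, $P=\{x:\sin\alpha x>0\}$ and $N=-P$.

\begin{definition}
A {\bf solution of type $(a,b)$} is a solution of $Qu=0$ on $\RR\times(0,b)$ that is $2a$-periodic in $x$, tends to $+\infty$ on $P\times\{0\}$, and tends to $-\infty$ on $N\times\{0\}$ and on $\RR\times\{b\}$.
\end{definition}

Define constants $B>1$, $\beta>0$, $\delta$ and $K$, all continuous in $a$, by
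\[
B^2-B=\alpha^2,\qquad B^2+B=\beta^2,\qquad \delta=\frac{\pi}{4\beta},\qquad K=8(1+a^2).
\]

\begin{lemma}[Barriers]\label{barriers}
The following functions are supersolutions:
\begin{align*}
\psi&=\frac1B\log\frac{\sin\beta y}{|\sin\alpha x|} &&\text{on $(P\cup N)\times(0,4\delta)$},\\
\omega&=a^2-(x-a/2)^2+K\log(\pi/y) &&\text{on $(-a/2,3a/2)\times(0,\pi)$}.
\end{align*}
\end{lemma}

\begin{proof}
Write each function as $f(x)+g(y)$ and use \eqref{sep}. For $\psi$ we have $f''+1=B(1+f'^2)$ and $g''+1=-B(1+g'^2)$, so $Q\psi=-1$. For $\omega$ we have $f''=-2$, $f'^2\le4a^2$, $g''=g'^2/K$ and $|g'|\ge K/\pi$, so
\[
Q\omega=-1+f'^2-g'^2\Bigl(1-\frac{1+f'^2}{K}\Bigr)\le 4a^2-\frac{K^2}{2\pi^2}<0. \qedhere
\]
\end{proof}

\begin{lemma}\label{concave}
If $u$ is a solution on $\RR\times(0,b)$ that is periodic in $x$, then $\min_x e^{u(x,y)}$ is a concave function of $y$.
\end{lemma}

\begin{proof}
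If $\ell(y)$ is positive and affine, then $Q(\log\ell)=1$. By comparison, if $e^u\ge\ell$ on two lines $y=y_1$ and $y=y_2$, then $e^u\ge \ell$ between them.
\end{proof}

\begin{lemma}\label{dirichlet}
For $0<b<\pi$ and $k\ge0$, there is a unique smooth $2a$-periodic solution $u=u^{k,b}$ on $\RR\times[0,b]$ with
\[
u(x,0)=k\sin\alpha x,\qquad u(x,b)=-k .
\]
It depends continuously on $b$. It satisfies $|u-G|\le k$, where $G=\log\frac{\cos(y-b/2)}{\cos(b/2)}$, and
\begin{equation}\label{mono}
u(a-x,y)=u(x,y),\qquad u_x\ge0\ \text{ for $|x|\le a/2$}.
\end{equation}
\end{lemma}

\begin{proof}
We use the continuity method in $k$ on the compact cylinder $(\RR/2a\ZZ)\times[0,b]$, starting from $u^{0,b}=G$. Comparison gives uniqueness and $|u-G|\le k$. Let $\varphi(x)$ be the boundary value on one edge, and let $t$ be the distance to that edge. By \eqref{sep}, the functions $\varphi\pm\mu^{-1}\log(1+\kappa t)$ are upper and lower barriers on $\{t\le1/(2\mu)\}$ if first $\mu$ and then $\kappa$ are chosen large. This bounds $Du$ on the boundary, and hence everywhere. Bounds on higher derivatives follow \cite[Chapters 6 and 13]{GT}. The linearized operator has no zeroth order term, so the implicit function theorem gives openness in $k$ and, after rescaling $y$, continuity in $b$.

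The symmetry in \eqref{mono} follows from uniqueness. It implies that $u_x=0$ on $x=\pm a/2$. Thus $u_x\ge0$ on the boundary of $[-a/2,a/2]\times[0,b]$, and therefore inside.
\end{proof}

\begin{theorem}[Existence Theorem]\label{existence}
For each $a>0$ there are a number $b\in[2\delta,\pi]$ and a solution $u=v_a$ of type $(a,b)$ that satisfies \eqref{mono} and the estimates
\begin{gather}
\log\frac{\min\{y,b-y\}}{\pi}\le u\le a^2+K\log\frac{\pi}{y},\label{E1}\\
u\le \max u(\cdot,b/2)+\log\frac{\sin(b-y)}{\sin(b/2)}\quad\text{for $y\ge b/2$},\label{E2}\\
u\le\psi+C\ \text{ on $N\times(0,\delta]$},\qquad u\ge-\psi-C\ \text{ on $P\times(0,\delta]$},\label{E3}
\end{gather}
where $C=1+a^2+K\log(\pi/\delta)$.
\end{theorem}

\begin{proof}
Note that $\psi\ge-1$ for $\delta\le y\le3\delta$. Also, since $\log t\le t$, for each fixed $\eps\in(0,\delta]$ we have
\begin{equation}\label{bottom}
k|\sin\alpha x|\ge1-\psi(x,\eps)\quad\text{on $P\cup N$, once $k$ is large.}
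\end{equation}

\emph{Step 1: choice of the width.} Fix a large $k$, and consider the continuous function
\[
b\mapsto\max_y u^{k,b}(-a/2,y).
\]
It tends to $\infty$ as $b\to\pi$, because $u^{k,b}\ge G-k$. We claim that it is negative at $b=2\delta$. On the rectangle $(-a,0)\times(0,2\delta)$, the supersolution $\psi(x,y+\delta)-1$ is $+\infty$ on the vertical sides, is at least $-2\ge-k$ on the top, and lies above $u^{k,2\delta}$ on the bottom by \eqref{bottom}. So it lies above $u^{k,2\delta}$ throughout. It is negative on $x=-a/2$, which proves the claim. Hence there is a $b_k\in(2\delta,\pi)$ such that $u_k:=u^{k,b_k}$ satisfies
\[
\max_y u_k(-a/2,y)=0 .
\]

\emph{Step 2: interior bounds.} By \eqref{mono} and Lemma~\ref{concave}, the function $e^{u_k(-a/2,y)}=\min_xe^{u_k(x,y)}$ is concave on $[0,b_k]$. It is positive with maximum $1$, so it is at least $\min\{y,b_k-y\}/\pi$. Next, $u_k\le0\le\omega$ on the top and the vertical sides of $(-a/2,3a/2)\times(0,b_k)$, while $\omega=+\infty$ on the bottom. So $u_k\le\omega$ there. Thus $u_k$ satisfies \eqref{E1} with $b_k$ in place of $b$.

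By the gradient estimate (Theorem~\ref{gradient} below), we may pass to a subsequence so that $b_k\to b$ and $u_k$ converges smoothly to a $2a$-periodic solution $u$ on $\RR\times(0,b)$. It satisfies \eqref{mono} and \eqref{E1}.

\emph{Step 3: boundary values.} Fix $\eps\in(0,\delta]$ and let $k$ be large. By Step~2, $|u_k|\le C-1$ on $y=\delta$. Together with \eqref{bottom}, this lets us compare on rectangles as in Step~1:
\[
u_k\le\psi(x,y+\eps)+C\ \text{ on $N\times(0,\delta]$},\qquad
u_k\ge-\psi(x,y+\eps)-C\ \text{ on $P\times(0,\delta]$}.
\]
Similarly,
\[
u_k\le\max u_k(\cdot,b_k/2)+\log\frac{\sin(b_k-y+\eps)}{\sin(b_k/2+\eps)}\quad\text{for $b_k/2\le y\le b_k$},
\]
because the right side is a solution and the inequality holds on both edges. Letting $k\to\infty$ and then $\eps\to0$ gives \eqref{E2} and \eqref{E3}. These show that $u$ has type $(a,b)$.
\end{proof}

The estimate needed in Step~2 is the following. It results from applying \cite[Proposition~2]{CM} to the flow by vertical translation.

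\begin{theorem}[Gradient estimate]\label{gradient}
Suppose that the graph of $f$ over a disk of radius $r\le1$, in any plane of $\RR^3$, is a translator, and that $|f|\le\Lambda r$. Then $|Df|$ at the center of the disk is bounded in terms of $\Lambda$ alone.
\end{theorem}

\section{Uniqueness}\label{s:uniqueness}

For a solution $u$, let $W=\sqrt{1+|Du|^2}$, and write the upward unit normal as
\[
\nu=(\xi,\sigma)=(-Du,1)/W .
\]
The equation $Qu=0$ then says that $\Div\xi=\sigma$.

\begin{theorem}[Uniqueness Theorem]\label{uniqueness}
Let $u$ and $\tilde u$ be solutions of types $(a,b)$ and $(\tilde a,\tilde b)$. If
\[
\tilde b\le b\qquad\text{and}\qquad \tilde b/\tilde a\le b/a,
\]
then $(\tilde a,\tilde b)=(a,b)$ and $\tilde u-u$ is constant.
\end{theorem}

\begin{corollary}\label{width}
The period determines the width $b=b(a)$, and every solution of type $(a,b)$ differs from $v_a$ by a constant. If $a<\tilde a$, then
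\[
b(a)<b(\tilde a)<\frac{\tilde a}{a}\,b(a).
\]
In particular, $b(\cdot)$ is strictly increasing and continuous.
\end{corollary}

\begin{proof}
If $a=\tilde a$, the hypotheses of the theorem hold for the two solutions in one order or the other. If $a<\tilde a$, they must fail in both orders. Failure in the first order gives $b<\tilde b$, and failure in the second then gives $\tilde b/\tilde a<b/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
Let $\mu=\tilde b/b\le1$ and $\lambda=(\tilde b/\tilde a)/(b/a)\le1$. On the cylinder $(\RR/2a\ZZ)\times(0,b)$, define a field $\zeta=(\eta_1,\eta_2,\tau)$ by stretching the normal of $\tilde u$:
\[
\zeta(x,y)=\bigl(\lambda\tilde\xi_1,\ \tilde\xi_2,\ \mu\tilde\sigma\bigr)\bigl(\tilde ax/a,\ \tilde by/b\bigr).
\]
Then $\Div\eta=\tau$ and $|\zeta|\le1$. By Lemma~\ref{flux} below, $(\xi_2-\eta_2)(\cdot,y)$ and $\tau(\cdot,y)$ tend to $0$ in $L^1$ as $y\to0$ and as $y\to b$.

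For $T>0$, let $w=\min\{e^{-u},T\}$. Where $e^{-u}<T$, we have $Dw=wW\xi$ and $w=wW\sigma$, so
\[
\Div\bigl(w(\xi-\eta)\bigr)=wW\,\nu\cdot(\nu-\zeta)=e^{-u}W(1-\nu\cdot\zeta)\ge0 .
\]
Almost everywhere else, this divergence equals $T(\sigma-\tau)$. Integrate over $\{\eps<y<b-\eps\}$ and let $\eps\to0$. The boundary terms tend to $0$ because $w$ is bounded. Hence
\begin{equation}\label{key}
\int_{\{e^{-u}<T\}}e^{-u}W(1-\nu\cdot\zeta)=T\int_{\{e^{-u}\ge T\}}(\tau-\sigma)\le T\int_{\{e^{-u}\ge T\}}\tau .
\end{equation}
By Lemma~\ref{concave}, $e^u\ge c\min\{y,b-y\}$ for some $c>0$. So $\{e^{-u}\ge T\}$ lies within distance $1/(cT)$ of the boundary. Since $\tau(\cdot,y)\to0$ in $L^1$ there, the right side of \eqref{key} tends to $0$ as $T\to\infty$.

Thus $\nu\cdot\zeta\equiv1$, that is, $\zeta=\nu$. In particular $|\zeta|\equiv1$. Since neither $\tilde\sigma$ nor $\tilde\xi_1$ vanishes identically, $\mu=\lambda=1$. Hence the types agree and $\tilde\nu=\nu$.
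\end{proof}

It remains to find the boundary values of $\nu$. We use an identity that will serve again in \S\ref{s:lines}. Let $\chi\in C^1_c(\RR)$, let $\phi\in C^1(\RR)$ with $\phi$ and $\phi'$ bounded, and put
\[
\Phi(y)=\int_\RR\chi(x)\,\phi(u(x,y))\,\xi_2(x,y)\,dx .
\]
Since $Du\cdot\xi=\sigma-W$, the divergence of $\chi(x)\phi(u)\xi$ is $-\chi\phi'W+\chi(\phi+\phi')\sigma+\chi'\phi\,\xi_1$. Therefore
\begin{equation}\label{identity}
\int_{\{y_1<y<y_2\}}\chi(x)\,\phi'(u)\,W=\Phi(y_1)-\Phi(y_2)+O(y_2-y_1),
\end{equation}
where the implied constant depends only on $\chi$, $\sup|\phi|$ and $\sup|\phi'|$.

\begin{lemma}\label{flux}
Let $u$ be a solution of type $(a,b)$. As $y\to0$, $\nu(\cdot,y)$ tends to $\ee_2$ on $P$ and to $-\ee_2$ on $N$. As $y\to b$, it tends to $\ee_2$. The convergence is in $L^1(\RR/2a\ZZ)$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be supported in $P$, and fix $y_2$. Choose $\phi$ with $0\le\phi'\le2$ that is $0$ on $(-\infty,\max u(\cdot,y_2)]$ and is $1$ near $+\infty$. Then $\Phi(y_2)=0$, and $\phi(u)=1$ on $\spt\chi\times\{y_1\}$ for small $y_1$. Since $\phi'(u)W\ge|\partial_y\phi(u)|$, the left side of \eqref{identity} is at least $\int\chi$. Hence
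\[
\limsup_{y_1\to0}\int\chi\,\bigl(1-\xi_2(\cdot,y_1)\bigr)\le O(y_2).
\]
As $y_2$ and $\chi$ are arbitrary and $|\nu|=1$, the assertion for $P$ follows. For $N$, let $\phi$ rise from $-1$ to $0$ instead, with $\phi=0$ on $[\min u(\cdot,y_2),\infty)$. The upper edge is treated like $N$, after replacing $y$ by $b-y$.
\end{proof}

\section{The Vertical Lines}\label{s:lines}

For a solution $u$ of type $(a,b)$, let $M(u)$ be the union of the graph of $u$, its image under $(x,y,z)\mapsto(-x,-y,z)$, and the lines $\{(na,0)\}\times\RR$.

\begin{proposition}\label{reflection}
$M(u)$ is a translator satisfying {\upshape (1)--(4)} of Theorem~\ref{main}. Its tangent plane at $(0,0,z)$ is $\{x=s(z)y\}$, where $s$ is smooth and strictly increasing.
\end{proposition}

\begin{proof}
By Corollary~\ref{width} we may assume that $u=v_a$. The boundary values of $u$ show that $M(u)$ is closed. It is $2a$-periodic and symmetric under $x\mapsto a-x$, so it suffices to study it near the $z$-axis.

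By \eqref{mono} and the strong maximum principle, $u_x>0$ for $|x|<a/2$. Fix $R>1$. By \eqref{E3}, there is an $r\in(0,\delta)$ such that $u(-a/2,y)<-R$ and $u(a/2,y)>R$ for $0<y<r$. Thus the part of $M(u)$ in the box
\[
|x|<a/2,\qquad |y|<r,\qquad |z|<R
\]
is a graph $x=f(y,z)$, where $f$ is odd in $y$. For $y>0$, $f$ is smooth and $f_z=1/u_x>0$. By \eqref{E3} again,
\[
|\sin\alpha f|\le e^{B(R+C)}\sin\beta|y| ,
\]
so $|f|\le\Lambda|y|$ for some constant $\Lambda$. Theorem~\ref{gradient}, applied on disks of radius $|y|/2$, now shows that $f$ is Lipschitz on $\{|y|<r/2,\ |z|<R-1\}$.

For $y\ne0$, $f$ satisfies the translator equation in the form
\[
\Div\frac{e^{-z}Df}{\sqrt{1+|Df|^2}}=0 .
\]
It also does so weakly across $y=0$: since $f_y$ is even in $y$, the boundary terms on $y=\pm\eps$ cancel as $\eps\to0$. A Lipschitz weak solution is smooth, so $M(u)$ is a smooth embedded translator.

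Finally, $f_z$ solves a linear elliptic equation with no zeroth order term. It is positive for $y>0$ and vanishes for $y=0$. By the Hopf lemma, $s(z):=f_y(0,z)$ satisfies $s'>0$.
\end{proof}

The next lemma will show that $s$ has a zero. In \S\ref{s:zero} it will also produce the plane in the limit $a\to0$.

\begin{lemma}\label{wing}
Let $u_i$ be solutions of types $(a_i,b_i)$, with slope functions $s_i$. Let $\eps>0$ and $y_i\to0$. Suppose that either
\[
\text{\upshape (a)}\ \ u_i(\cdot,y_i)<-\eps\ \text{ for all $i$},\qquad\text{or}\qquad
\text{\upshape (b)}\ \ u_i(\cdot,y_i)>\eps\ \text{ for all $i$}.
\]
Then $S_i:=M(u_i)\cap\{|y|<y_i,\ |z|<\eps\}$ converges to the plane $\{y=0\}$, smoothly and with multiplicity one, in the slab $\{|z|<\eps\}$. For large $i$, we have $s_i(0)\ge0$ in case {\upshape (a)} and $s_i(0)\le0$ in case {\upshape (b)}.
\end{lemma}

\begin{proof}
Consider case (a). The surface $S_i$ is properly embedded in the slab, without boundary. By the intermediate value theorem, for each $x\in P_i$ and $|z|<\eps$ it contains a point $(x,y,z)$ with $y>0$. By rotational symmetry, the same holds for $x\in N_i$ with $y<0$. So $S_i$ converges as a set to the plane.

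Let $\chi\in C^1_c(\RR)$ and $\rho\in C_c(-\eps,\eps)$ be nonnegative, and let $\phi(z)=\int_{-\infty}^z\rho$. Then $\phi(u_i)$ vanishes on $y=y_i$, and as $y\to0$ it tends to $\int\rho$ on $P_i$ and to $0$ on $N_i$. Since $W\,dx\,dy$ is the area element, \eqref{identity} gives
\[
\int_{S_i\cap\{y>0\}}\chi(x)\rho(z)\le\int_{P_i}\chi\int\rho+O(y_i).
\]
The rotated half satisfies the same bound with $N_i$ in place of $P_i$. Adding the two,
\[
\limsup_{i\to\infty}\int_{S_i}\chi(x)\rho(z)\le\int\chi\int\rho .
\]
Thus any weak limit of the area measures of the $S_i$ is at most the area measure of the plane, and Theorem~\ref{allard} below gives the smooth convergence.

In particular, for large $i$ the surface $S_i$ is a graph $y=h_i(x,z)$ near the origin. By the first paragraph, $h_i(x,0)>0$ for small $x>0$. Hence $s_i(0)=\lim_{x\downarrow0}x/h_i(x,0)\ge0$.

In case (b), use $\phi(z)=-\int_z^\infty\rho$ and exchange the roles of $P_i$ and $N_i$.
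\end{proof}

We used the following standard form of Allard's theorem \cite{All}, \cite[\S24]{Sim}. It applies because $|\vec H|\le1$, and elliptic regularity improves $C^{1,\gamma}$ convergence to smooth convergence.

\begin{theorem}[Allard]\label{allard}
Let $S_i$ be surfaces with $\vec H=-\ee_3^\perp$, properly embedded in an open set $U\subset\RR^3$. Suppose that they converge as sets to $\Pi\cap U$, where $\Pi$ is a plane. Suppose also that their area measures are locally uniformly bounded, and that every weak limit of these measures is at most the area measure of $\Pi$. Then the convergence is smooth, with multiplicity one.
\end{theorem}

\begin{theorem}\label{normalization}
The slope function of $v_a$ has exactly one zero $z_a$. The translator $M_a:=M(v_a-z_a)$ is the only one satisfying {\upshape (1)--(5)} of Theorem~\ref{main}, and its vertical translates are the only ones satisfying {\upshape (1)--(4)}.
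\end{theorem}

\begin{proof}
Take $y_i\to0$ and apply Lemma~\ref{wing} with $\eps=1$ to $v_a-t_i$. The choice $t_i=\max v_a(\cdot,y_i)+2$ gives $s(t_i)\ge0$ for large $i$, and the choice $t_i=\min v_a(\cdot,y_i)-2$ gives $s(t_i)\le0$. Since $s$ is continuous and strictly increasing, it has exactly one zero.

Let $M'$ be a translator satisfying (1)--(4). The Jacobi field $\nu\cdot\ee_3$ is nonnegative on the graph $M'\cap\{y>0\}$, hence positive, so this is the graph of a solution of some type $(a,b')$. By Corollary~\ref{width}, $M'$ has an open set in common with a vertical translate of $M_a$. Both surfaces are connected, properly embedded and real analytic, so they coincide. Condition (5) holds for exactly one translate.
\end{proof}

\section{Continuous Dependence on the Period}\label{s:dependence}

\begin{theorem}\label{dependence}
If $a_i\to a\in(0,\infty)$, then $M_{a_i}\to M_a$ smoothly.
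\end{theorem}

\begin{proof}
It suffices to find a subsequence that converges to $M_a$. By Corollary~\ref{width}, $b(a_i)\to b(a)$. By \eqref{E1} and Theorem~\ref{gradient}, a subsequence of $v_{a_i}$ converges smoothly on $\RR\times(0,b(a))$ to a $2a$-periodic solution $v$. The estimates \eqref{E2} and \eqref{E3} pass to the limit, so $v$ has type $(a,b(a))$ and $M(v)$ is a vertical translate of $M_a$.

Those estimates also show that the surfaces $M(v_{a_i})$ accumulate only on $M(v)$. The constants $r$ and $\Lambda$ in the proof of Proposition~\ref{reflection} can be chosen independently of $i$, so the convergence is smooth along the vertical lines as well. In particular, the slope functions converge. The limiting slope function is strictly increasing, so $z_{a_i}$ tends to its zero. Thus $M_{a_i}\to M_a$.
\end{proof}

\section{Behavior as $a\to0$}\label{s:zero}

\begin{theorem}\label{zero}
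As $a\to0$, we have $b(a)\to\pi/2$, and assertion {\upshape (iii)} of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
Let $F_a(y)$ be the average of $\xi_2(\cdot,y)$ over a period, for the solution $v_a$. By Lemma~\ref{flux}, $F_a$ tends to $0$ as $y\to0$ and to $1$ as $y\to b(a)$. Its derivative is the average of $\sigma$, which lies in $(0,1]$. Hence $b(a)\ge1$ and
\begin{equation}\label{F}
0\le F_a(y)\le y,\qquad 0\le1-F_a(y)\le b(a)-y .
\end{equation}
Let $b_*=\inf_a b(a)=\lim_{a\to0}b(a)$, and let $a_i\to0$. Again it suffices to argue along a subsequence. By \eqref{E1} and Theorem~\ref{gradient}, we may assume that $v_{a_i}$ converges smoothly on $\RR\times(0,b_*)$ to a solution $v$, which is independent of $x$. Then $F_{a_i}\to F:=-v'/\sqrt{1+v'^2}$, where $|F|<1$ and $F'=\sqrt{1-F^2}$. By \eqref{F}, $F$ runs from $0$ to $1$. Therefore
\[
F=\sin y,\qquad b_*=\pi/2,\qquad v=\log\cos y+c
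\]
for some constant $c$.

Put $u_i=v_{a_i}-c$. By \eqref{E2}, the surfaces $M(u_i)$ do not accumulate at any point with $|y|\ge\pi/2$. So in $\{y\ne0\}$ they converge smoothly to the grim reaper surface. Choose $y_i\to0$ so slowly that
\[
\sup_{y_i\le y\le1}|u_i-\log\cos y|\to0 .
\]
Let $t\ne0$. For large $i$, the part of $M(u_i)$ in $\{|y|\ge y_i\}$ misses a fixed neighborhood of the line $\{y=0,\ z=t\}$. Lemma~\ref{wing}, applied to $u_i-t$ with $\eps=|t|/2$, shows that the remaining part converges smoothly to $\{y=0\}$ near that line. Thus $M(u_i)$ converges to the asserted limit, smoothly off the $x$-axis.

The lemma also shows, for each $t>0$, that the slope function of $u_i$ satisfies $s_i(-t)\le0\le s_i(t)$ for large $i$. Hence its zero tends to $0$, and $M_{a_i}$ has the same limit as $M(u_i)$.
\end{proof}

\section{Behavior as $a\to\infty$}\label{s:infinity}

\begin{theorem}\label{infinity}
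As $a\to\infty$, we have $b(a)\to\pi$.
\end{theorem}

\begin{proof}
This time let $F(y)$ be the average of $\xi_2(\cdot,y)$ over $(-a,0)$, for the solution $v_a$. By Lemma~\ref{flux}, $F$ runs from $-1$ to $1$. An average of unit vectors has length at most $1$, so
\[
F'=\frac1a\int_{-a}^0(\sigma-\partial_x\xi_1)\,dx\le\sqrt{1-F^2}+\frac2a .
\]
Together with Theorem~\ref{existence}, this gives
\[
\pi\ge b(a)\ge\int_{-1}^1\frac{dt}{\sqrt{1-t^2}+2/a},
\]
and the integral tends to $\pi$.
\end{proof}

\section{Widths}\label{s:widths}

\begin{corollary}
The map $a\mapsto b(a)$ is an increasing homeomorphism from $(0,\infty)$ onto $(\pi/2,\pi)$.
\end{corollary}

\begin{proof}
It is continuous and strictly increasing by Corollary~\ref{width}, and its limits are given by Theorems~\ref{zero} and~\ref{infinity}.
\end{proof}

This is assertion (i) of Theorem~\ref{main}. The other assertions are Theorems~\ref{normalization}, \ref{dependence} and~\ref{zero}, so the proof is complete.

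\end{document}
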